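# Polynomial-Time Quantum Annealing with Antiferromagnetic Transverse Interactions for the Hopfield Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum annealing with antiferromagnetic transverse interactions for the Hopfield model with $N$ spins, $k$-body interactions and $p$ random patterns. The efficiency of this method has so far been inferred from mean-field phase diagrams. We analyze the Schrödinger dynamics and the ground state rigorously. For every $k\ge3$ we construct a monotone schedule of polynomial duration that prepares the uniform superposition of the stored patterns. It works for $p=o(N^{\lfloor (k-1)/2\rfloor})$ if $k\ge4$ and for $p=o(N/\ln^4N)$ if $k=3$. With a transverse field alone, every monotone schedule needs exponential time to reach a constant retrieval probability. We also prove that first-order transitions can be avoided for all $k\ge4$ and $p=o(N^{k-1})$. This range is sharp: at a sufficiently small extensive load, every fixed annealing path meets a first-order transition, through a mechanism that the static approximation misses.

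## 1 Introduction

Quantum annealing (QA) searches for the ground state of an Ising Hamiltonian by gradually removing quantum fluctuations [1]. First-order quantum phase transitions are a major obstacle, because they usually come with exponentially small energy gaps. This happens even in the ferromagnet with $k$-body interactions, $k\ge3$ [2, 3].

For that ferromagnet, antiferromagnetic transverse interactions remove the first-order transition when $k\ge4$ [4–6]. Durkin found, by a continuum approximation and numerical diagonalization, that a size-dependent path gives a polynomial gap also for $k=3$ [7] (see also [8]). Koh and Nishimori examined this effect numerically in related models [9].

The Hopfield model with many-body interactions [10] tests whether these improvements survive randomness. Seki and Nishimori studied it with the static ansatz [11]. For finitely many patterns they compared four symmetric solutions numerically and found paths free of first-order transitions for odd $k$ with $5\le k\le21$. With replica symmetry as a further assumption, they found such paths for $k=4,5$ at the extensive load $\alpha=0.04$. They found none for $k=3$. Treatments beyond the static ansatz exist for the two-body model in a transverse field [12, 13]. To our knowledge, no polynomial running time has been proved for the process of Ref. [11].

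We prove such a bound for every $k\ge3$ and polynomially many patterns, together with an exponential lower bound for conventional QA. We then establish the phase diagram for all $k\ge3$ and all subextensive numbers of patterns. Finally, we show that its favorable form for $k\ge4$ is destroyed by an arbitrarily small extensive load.

Section 2 defines the annealing process. Section 3 gives the schedule and the results, and Section 4 discusses their scope. The proofs are in the appendices.

## 2 Quantum annealing with two drivers

Let $H_0$ be the target Hamiltonian and $m^x=N^{-1}\sum_i\sigma_i^x$. As in Ref. [11], the total Hamiltonian is

$$H(s,\lambda)=s\left[\lambda H_0+(1-\lambda)N(m^x)^2\right]-(1-s)Nm^x .\tag{1}$$

The state starts at $s=0$ as $|\emptyset\rangle$, with all spins along $+x$. It obeys $i\dot\psi=H\psi$ until $s=\lambda=1$ at time $\tau$. A schedule is *monotone* if $s(t)$ and $\lambda(t)$ are continuous, piecewise smooth and nondecreasing. Conventional QA has $\lambda\equiv1$. A *fixed path* is a continuous curve from $s=0$ to $(1,1)$ with $\lambda>0$ that does not depend on $N$.

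The operator $n=N(1-m^x)/2$ counts the spins along $-x$. We call its eigenspaces *levels*. For $0\le\nu\le N/2$, put

$$s=\frac1{1+2(1-\lambda)(1-2\nu/N)}\in[1/3,1].$$

This is nondecreasing in $\nu$ and $\lambda$. Up to a constant,

$$H/s=(1-\lambda)\frac4N(n-\nu)^2+\lambda H_0 .\tag{2}$$

Equation (2) generates the evolution in the rescaled time $dt'=s\,dt$. For small $\lambda$, the choice $\nu\approx(\ell+\ell')/2$ makes level $\ell$ resonant with level $\ell'$ and with no other level. Successive resonances of this kind have been used to prepare Dicke states [14, 15]. Here the random Hamiltonian $H_0$ itself will drive the transitions.

## 3 Application to the Hopfield model

Fix $k\ge3$. The patterns $\xi^1,\dots,\xi^p$ are independent and uniform in $\{\pm1\}^N$. For a set $I$ of sites, write $\xi_I^\mu=\prod_{i\in I}\xi_i^\mu$ and $\sigma_I^z=\prod_{i\in I}\sigma_i^z$. The target Hamiltonian is

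$$H_0=-W,\qquad W=\sum_{\mu=1}^pW^\mu,\qquad W^\mu=\kappa\sum_{|I|=k}\xi_I^\mu\sigma_I^z,\qquad \kappa=\frac{k!}{N^{k-1}} .\tag{3}$$

The overlaps are $m_\mu=N^{-1}\sum_i\xi_i^\mu\sigma_i^z$, and the retrieval order parameter is $M=\max_\mu|m_\mu|$. The load is $\alpha=\lim k!\,p/N^{k-1}$. Thus $W^\mu\approx Nm_\mu^k$, and $W$ has variance $\alpha N+o(N)$ at each configuration. This is the normalization of the self-consistent equations in Ref. [11].

The *memories* are the configurations $\xi^\mu$ for odd $k$ and $\pm\xi^\mu$ for even $k$. We write $\mathbb E$ for the average over patterns and $E_0$ for the ground-state energy. "With high probability" refers to the patterns as $N\to\infty$. Positive constants $c,C$ do not depend on $N$ or $p$.

### 3.1 Hopfield model with polynomially many patterns

#### 3.1.1 Annealing schedule

Let $w=\kappa\sum_{|I|=k}\sigma_I^z$, and let $|\ell\rangle$ be the normalized permutation-symmetric state at level $\ell$. The nonzero matrix elements of $w$ are

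$$w_{\ell'\ell}=\kappa\sqrt{d(\ell,\ell')\,d(\ell',\ell)},\qquad d(\ell,\ell+k-2i)=\binom\ell i\binom{N-\ell}{k-i}.\tag{4}$$

Set

$$a=\Big\lfloor\frac{k-1}2\Big\rfloor,\qquad\delta=k-2a,\qquad\varepsilon=\sqrt{p/N^a},\qquad\lambda_0=p^{-2}N^{-k/2-3}.$$

Let $n_*$ be the largest multiple of $\delta$ not exceeding $N/2$.

**First stage.** Keep $\lambda=\lambda_0$ and climb the ladder

$$0\to k\to k+\delta\to k+2\delta\to\dots\to n_* .$$

For a step $\ell\to\ell'$, let $\Lambda=\ln(\ell'^2/\varepsilon)$ and $g=w_{\ell'\ell}$, except that $g=\sqrt p\,w_{k0}$ in the first step. During the step, take

$$\nu=\frac{\ell+\ell'}2-\frac{\lambda_0N\,(2g\cot\theta+w_{\ell'\ell'}-w_{\ell\ell})}{8(1-\lambda_0)(\ell'-\ell)},\qquad\frac{d\theta}{dt'}=\frac{\pi\lambda_0g}\Lambda,\tag{5}$$

with $\theta$ running from $N^{-2}$ to $\pi-N^{-2}$. Then $\nu$ increases and stays within $O(N^{1-k/2})$ of $(\ell+\ell')/2$. Before each step, raise $s$ linearly to its starting value in unit time. After the last step, raise it in the same way until $\nu=n_*$.

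**Second stage.** Keep $\nu=n_*$ and raise $\lambda$ to $1$ at the rate

$$\frac{d\lambda}{dt'}=\frac{\lambda\,\omega}{\ln^2N},\qquad\omega=N^{-1}+\sqrt\lambda .\tag{6}$$

For large $N$ this schedule is monotone. It depends only on $N$, $k$ and $p$.

#### 3.1.2 Running time

Let $\Xi=p^{-1/2}\sum_\mu|\xi^\mu\rangle$ for odd $k$, and $\Xi=(2p)^{-1/2}\sum_\mu(|\xi^\mu\rangle+|{-\xi^\mu}\rangle)$ for even $k$.

**Theorem 1.** *Assume $p=o(N^a)$ if $k\ge4$, and $p=o(N/\ln^4N)$ if $k=3$. The schedule above has duration $\tau=O(p^2N^{k+2}\ln N)$, and for a deterministic phase $\vartheta_N$,*

$$\mathbb E\,\|\psi(\tau)-e^{i\vartheta_N}\Xi\|^2\to0 .$$

*Moreover, with high probability, every ground-state configuration of $H_0$ is a memory, and every memory has total energy $E_0+o(1)$.*

With probability tending to one, a final measurement therefore returns a memory with no wrong bit. For fixed $p$, it returns an exact ground state with probability at least $1/p-o(1)$.

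The proof does not use the gap of the full Hamiltonian. It shows that the $p$ patterns grow in parallel branches of the wave function. The cross talk between branches at level $\ell$ is smaller than the resonant coupling by a factor $O(\varepsilon\ell^{-(k-a)/2})$.

#### 3.1.3 Comparison with conventional annealing

**Theorem 2.** *Assume $p=o(N^{k-1})$. For each $\eta>0$ there is $c>0$ such that the following holds with high probability. Every monotone schedule with $\lambda\equiv1$ and $\tau\le e^{cN}$ ends with $\|H_0\psi(\tau)\|\le\eta N$, and returns a memory with probability at most $\eta$.*

Thus, among monotone schedules, the antiferromagnetic term reduces the duration of a successful run from exponential to polynomial.

### 3.2 Hopfield model with subextensively many patterns

The classical energy of the $k$-body ferromagnet, as a function of $u=m^x$, is [6]

$$e(u)=s(1-\lambda)u^2-(1-s)u-s\lambda(1-u^2)^{k/2}.\tag{7}$$

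**Theorem 3.** *Assume $p=o(N^{k-1})$. For fixed $s\in[0,1]$ and $\lambda\in(0,1]$, $E_0/N\to\min_{0\le u\le1}e(u)$ in probability. If the minimizer $u_*$ is unique, then $\langle m^x\rangle\to u_*$ and $\langle M\rangle\to\sqrt{1-u_*^2}$ in every ground state.*

*For $k\ge4$, the minimizer is unique and continuous along the path that raises $s$ to $1$ at a fixed $\lambda\in(0,1/(k+1))$ and then raises $\lambda$ to $1$. For $k=3$, the minimizer jumps on every fixed path.*

The case $k=3$ is consistent with Theorem 1, whose path depends on $N$.

### 3.3 Hopfield model with extensively many patterns

At positive load the unretrieved patterns change the picture. Suppose that a small fraction $x$ of the spins points along $-x$. These excitations can contribute about $(4x)^{k/2}$ to $W/N$ by building an overlap with one pattern. They can instead contribute about $2\sqrt{\alpha x/k}$ by correlating weakly with all patterns. The second option wins for small $x$, and the change from one option to the other is discontinuous.

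**Theorem 4.** *For every $k\ge3$ there is $\alpha_0>0$ with the following property. Let $0<\alpha<\alpha_0$, $m_0=(\alpha/k)^{1/(2k-2)}$ and $\lambda_1>0$. There is $c>0$ such that, with high probability:*

1. *For all $s\in[0,1]$ and $\lambda\in[\lambda_1,1]$, every ground state gives probability at most $e^{-cN}$ to the event $m_0/60\le M\le m_0/40$.*
2. *In the ground states, $M$ lies below this interval with probability $1-o(1)$ at $s=0$, and above it at $s=\lambda=1$.*
3. *Every path with $\lambda\ge\lambda_1$ contains a point at which two states, one supported on $M\le m_0/50$ and the other on $M>m_0/50$, have energies within $e^{-cN}$ of $E_0$.*

The order parameter therefore jumps on every fixed path, also for $k=4$ and $5$. The paramagnetic solution of the static equations [11] has $m^x=1$ and an energy independent of $\alpha$. It omits the contribution $2\sqrt{\alpha x/k}$ that causes the jump.

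## 4 Conclusion

We have treated three regimes of the number of patterns.

First, up to the scale $N^{\lfloor(k-1)/2\rfloor}$, with a logarithmic loss for $k=3$, antiferromagnetic transverse interactions make QA succeed in polynomial time. The schedule requires inverse-polynomial control precision, and its exponent is not optimized. The exponential improvement is over a single run of conventional monotone QA. We claim no speedup over classical algorithms.

Second, the ferromagnetic phase diagram is exact for every $p=o(N^{k-1})$, so first-order transitions can be avoided for all $k\ge4$. Whether the running time is polynomial beyond the range of Theorem 1 remains open.

Third, a small extensive load restores the first-order transition for every $k\ge3$. We have not shown that $\alpha_0$ exceeds the value $0.04$ used in Ref. [11], so the exact phase diagram at that load is still to be determined.

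## Appendix A. Time evolution with antiferromagnetic interactions

We begin with two facts used in all appendices. For $N$ signs with sum $z$, let $P_j(z)$ be $j!$ times their $j$th elementary symmetric polynomial. The recurrence $P_{j+1}=zP_j-j(N-j+1)P_{j-1}$ gives

$$|W^\mu-Nm_\mu^k|\le C,\qquad|W^\mu|\le CN(|m_\mu|+N^{-1/2})^k .\tag{8}$$

Put $w_*=\kappa\binom Nk\le N$ and $v=\kappa^2\binom Nk\asymp N^{2-k}$. Then $\|W^\mu\|=w_*$. At a fixed configuration, $W^\mu$ has mean zero, variance $v$ and $r$th absolute moment $O(v^{r/2})$.

Next, if $A$ is real symmetric, $A\psi=0$, and $f$ is real and diagonal, then

$$\langle f\psi,Af\psi\rangle=-\frac12\sum_{i,j}A_{ij}(f_i-f_j)^2\,\mathrm{Re}(\bar\psi_i\psi_j).\tag{9}$$

### A.1 Cross talk between patterns

The states $|S\rangle=\sigma_S^z|\emptyset\rangle$ with $|S|=\ell$ span level $\ell$, whose projector we call $\Pi_\ell$. The number $d(\ell,\ell')$ counts the sets $S'$ of size $\ell'$ with $|S\triangle S'|=k$, which gives (4). The blocks of $W$ between levels are Kikuchi matrices, familiar from tensor principal component analysis [16, 17].

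Define $\Psi_0=|\emptyset\rangle$ and

$$\Psi_\ell=\Big[p\binom N\ell\Big]^{-1/2}\sum_\mu\sum_{|S|=\ell}\xi_S^\mu|S\rangle\qquad(\ell\ge1).$$

We measure random vectors by $\|\psi\|_*=(\mathbb E\|\psi\|^2)^{1/2}$. The linear map $T:|\ell\rangle\mapsto\Psi_\ell$ is an isometry for this norm and commutes with $n$. The true evolution preserves the norm, so errors from successive time intervals add.

**Lemma 1.** *For $\ell,\ell'\ge1$,*

$$\|\Pi_{\ell'}W\Psi_\ell-w_{\ell'\ell}\Psi_{\ell'}\|_*^2\le2p\kappa^2d(\ell,\ell').$$

*Also $W\Psi_0=\sqrt{pv}\,\Psi_k$ and $\|\Pi_0W\Psi_k-\sqrt{pv}\,\Psi_0\|_*^2\le2pv/\binom Nk$.*

*Proof.* Terms with the same pattern in $W$ and $\Psi_\ell$ sum to $w_{\ell'\ell}\Psi_{\ell'}$. The remaining coefficient of $|S'\rangle$ is

$$\kappa\Big[p\binom N\ell\Big]^{-1/2}\sum_{\mu\ne\mu'}\ \sum_{|S|=\ell,\ |S\triangle S'|=k}\xi^{\mu'}_{S\triangle S'}\,\xi^\mu_S .$$

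Distinct monomials are orthonormal under $\mathbb E$, and each occurs at most twice. There are $\binom N\ell d(\ell,\ell')$ pairs $(S,S')$, which proves the first bound. The formula for $W\Psi_0$ is immediate. Finally, $\Pi_0W\Psi_k=\sqrt{pv}\,\|\Psi_k\|^2\Psi_0$, and the same orthogonality gives $\mathbb E(\|\Psi_k\|^2-1)^2\le2/\binom Nk$. ∎

Consider a step $\ell\to\ell'$ with $\ell\ge k$. Equation (4) gives $g\asymp\kappa(\ell N)^{k/2}$. All four values of $d$ within and between the two levels are $O(\ell^aN^{k-a})$. Hence the errors in Lemma 1 for these levels are at most

$$Cg\,\varepsilon\,\ell'^{-(k-a)/2}.\tag{10}$$

In the first step, $g=\sqrt{pv}$ and the errors are $O(gN^{-k/4})$, so (10) holds there too.

### A.2 First stage

We approximate each step in three successive ways.

*Removal of the other levels.* Write (2) as $D-\lambda_0W$, where $D$ takes the value $D_j$ on level $j$. Let $P=\Pi_\ell+\Pi_{\ell'}$. For $i\in\{\ell,\ell'\}$ and $j\notin\{\ell,\ell'\}$, the difference $D_j-D_i$ is monotone during the step, and its modulus is at least $1/N$. Set

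$$G=\lambda_0\sum_{i\in\{\ell,\ell'\}}\ \sum_{j\notin\{\ell,\ell'\}}\frac{\Pi_jW\Pi_i}{D_j-D_i}.$$

Only $O(1)$ terms are nonzero, and $\|W\|\le pN$. Thus $\|G\|$ and $\int\|\dot G\|\,dt'$ are $O(\lambda_0pN^2)$. Also $[D,G]=\lambda_0(1-P)WP$. If $\psi=P\psi$ evolves under $D-\lambda_0PWP$, then

$$(D-\lambda_0W-i\partial_{t'})(1+G)\psi=(\lambda_0GW-\lambda_0WG-i\dot G)\psi .$$

The step lasts at most $\Lambda/(\lambda_0g)$. By Duhamel's formula, replacing $W$ by $PWP$ costs at most $C\lambda_0pN^2(1+pN\Lambda/g)$. This also covers the adjacent unit-time ramps, each of which changes $\Psi_\ell$ by at most $\lambda_0pN$, up to a phase.

*Removal of the cross talk.* Let $\phi$ evolve in the span of $|\ell\rangle,|\ell'\rangle$, with diagonal entries $D_j-\lambda_0w_{jj}$ and coupling $-\lambda_0g$. By (10) and Duhamel's formula, $T\phi$ follows the evolution under $D-\lambda_0PWP$ up to an error $C\Lambda\varepsilon\ell'^{-(k-a)/2}$.

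*The two-level problem.* By (5), the Hamiltonian of $\phi$ is $-\lambda_0g(\sigma^x+\cot\theta\,\sigma^z)$ plus a scalar. A sweep of this shape was studied in Ref. [18]. In the instantaneous eigenbasis, with $y=\ln\tan(\theta/2)$, the equation becomes

$$\frac{d\phi}{dy}=i\Big[\frac\Lambda\pi\sigma^z+\frac12\,\mathrm{sech}\,y\ \sigma^y\Big]\phi .$$

This is the Rosen–Zener problem, whose transition probability from $y=-\infty$ to $+\infty$ is $\mathrm{sech}^2\Lambda$ [19]. Our cutoff in $\theta$ changes the integrated coupling and the end bases by $O(N^{-2})$. So $|\ell\rangle$ goes to $|\ell'\rangle$, up to a phase and an error $C(e^{-\Lambda}+N^{-2})$.

We now sum over the steps. Since $g\ge cN^{1-k/2}\ell'^{k/2}$ and $\Lambda=O(\ln N)$, we have $\sum\Lambda/g=O(N^{k/2-1}\ln N)$. The stage therefore lasts $O(p^2N^{k+2}\ln N)$. Up to a phase, it ends in $\Psi_{n_*}$ with error at most

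$$C\Big[\frac{\ln N}N+\varepsilon+\varepsilon\sum_{\ell=k}^N\ell^{-(k-a)/2}\ln\frac{\ell^2}\varepsilon\Big].$$

For $k\ge4$ we have $k-a\ge3$, and the last term is $O(\varepsilon\ln(1/\varepsilon))$. For $k=3$ it is $O(\varepsilon\ln^2N)$. Both tend to zero.

### A.3 Gap of the single-pattern Hamiltonian

On the span of the states $|\ell\rangle$ with $\ell$ divisible by $\delta$, put

$$h=(1-\lambda)D_*+\lambda U,\qquad D_*=\frac4N(n-n_*)^2,\qquad U=w_*-w\ge0 .$$

Let $m^z=N^{-1}\sum_i\sigma_i^z$. The total-spin identity gives $(m^x)^2+(m^z)^2\le1+2/N$, and (8) gives $U\ge N(1-(m^z)^2)-C$. Hence $D_*\le C(1+U)$. Using this for $\lambda\ge1/2$, and $D_*\le2h$ otherwise, we obtain

$$D_*\le C(h+\omega).\tag{11}$$

**Lemma 2.** *Uniformly in $0<\lambda\le1$, the lowest eigenvalue $E$ of $h$ is at most $C\omega$, and the gap above it is at least $c\omega$.*

*Proof.* If $\lambda\le N^{-2}$, then $E\le\lambda N\le1/N$, while the next eigenvalue is at least $4(1-\lambda)/N$. This settles that case.

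Otherwise let $L=(\lambda N^2)^{1/4}\in[1,\sqrt N]$, so that $\omega\asymp L^2/N=\lambda N/L^2$. Take the normalized vector

$$\chi_\ell\propto\binom N\ell^{1/2}e^{-|\ell-n_*|/L}.$$

It satisfies $\chi_\ell\le CL^{-1/2}e^{-|\ell-n_*|/L}$, so $\langle\chi,D_*\chi\rangle\le CL^2/N$. The vector $\binom N\ell^{1/2}$ is annihilated by $U$, so (9) gives $\langle\chi,U\chi\rangle\le CL^{-2}\langle\chi,w\chi\rangle\le CN/L^2$. Thus $0\le E\le\langle\chi,h\chi\rangle\le C\omega$.

Suppose that the gap is at most $\omega$. Let $\phi$ be the ground state, which is positive by the Perron–Frobenius theorem, and let $\phi^{(1)}$ be a real first excited state. By (11) and Markov's inequality, both have weight at least $0.9$ in a window $J=\{|\ell-n_*|\le rL\}$, with $r$ a constant. On $J$ we have $\chi_\ell\asymp L^{-1/2}$ and $w_{\ell,\ell+\delta}\ge cN$.

Apply (9) to $h-E$ with $f=\chi/\phi$, and use $(f-f')^2\ge ff'(\ln f-\ln f')^2$. Keeping only neighboring pairs in $J$ gives

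$$C\omega\ge\frac{c\lambda N}L\sum_J(\ln f_{\ell+\delta}-\ln f_\ell)^2 .$$

The sum is thus $O(1/L)$. By Cauchy–Schwarz, $\ln f$ varies by $O(1)$ on $J$. Hence $\phi_\ell\asymp L^{-1/2}$ there.

Now take $f=\phi^{(1)}/\phi$. Under the probability proportional to $\phi^2$ on $J$, its second moment is at least $0.9$. By orthogonality its mean has modulus at most $1/9$. So $f$ varies by at least $1$ on $J$. By (9), the gap is at least

$$\frac{c\lambda N}L\sum_J(f_{\ell+\delta}-f_\ell)^2\ge\frac{c'\lambda N}{L^2}\ge c''\omega .\qquad∎$$

### A.4 Second stage

Let $\phi(\lambda)$ be the positive normalized ground state of $h$. Let $R$ equal $(h-E)^{-1}$ on its orthogonal complement, with $R\phi=0$. Primes now denote derivatives in $\lambda$.

By (11), $\pm h'\le C(h+\omega)/\lambda$, and so $|E'|\le C\omega/\lambda$. Use the norm $\|(1+h/\omega)^{1/2}\,\cdot\,\|$, which dominates the usual one. In this norm, Lemma 2 bounds $\phi$ by $C$, $R$ by $C/\omega$, and $B=R(h'-E')$ by $C/\lambda$. Put $\zeta=R\phi'$. Differentiating the eigenvalue equation and $(h-E)\zeta=\phi'$ gives

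$$\phi'=-B\phi,\qquad\phi''=-2B\phi'-\|\phi'\|^2\phi,\qquad\zeta'=R\phi''-B\zeta-\langle\phi',\zeta\rangle\phi .$$

Consequently $\|\zeta\|\le C/(\lambda\omega)$ and $\|\zeta'\|\le C/(\lambda^2\omega)$. With $\dot\lambda$ given by (6),

$$(h-E-i\partial_{t'})(\phi+i\dot\lambda\zeta)=\partial_{t'}(\dot\lambda\zeta).$$

The evolution under $h$ therefore carries $\phi(\lambda_0)$ to $\phi(1)$, up to a phase and an error

$$2\sup\|\dot\lambda\zeta\|+\int_{\lambda_0}^1\|(\dot\lambda\zeta)'\|\,d\lambda=O(1/\ln N).$$

This takes time $O(N\ln^3N)$. At the start, $\phi(\lambda_0)=|n_*\rangle+O(\lambda_0N^2)$.

It remains to include the cross talk. We have $\sum_{\ell'}d(\ell,\ell')=\binom Nk$, and $W$ changes the level by at most $k$. Lemma 1 then gives $\|(WT-Tw)\chi\|_*\le C\sqrt{pv}\,\|\chi\|$ for every deterministic symmetric vector $\chi$. The resulting error is at most

$$C\sqrt{pv}\int\lambda\,dt'\le2C\sqrt{pv}\,\ln^2N .$$

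This tends to zero, because $pv=O(1/N)$ for $k\ge4$ and $pv=O(p/N)$ for $k=3$.

Finally, $\phi(1)$ is the all-up state for odd $k$. For even $k$ it is the even superposition of the all-up and all-down states. In both cases $T\phi(1)=\Xi+O(\sqrt p\,2^{-N/2})$. This proves the dynamical part of Theorem 1. Its last assertion is proved in Appendix C.2.

## Appendix B. Energy bounds

Here $\alpha\ge0$ is any finite load. Let $b=1/\ln N$ and $K=\lceil2\ln^2N\rceil$. For a set $A$ of pattern indices, define

$$Q_A=\sum_{\mu\in A}m_\mu^2,\qquad Q=\max_{|A|\le K}Q_A,\qquad V^\mu=W^\mu\,\mathbf 1(|m_\mu|\le b),\qquad V=\sum_\mu V^\mu .$$

By Hoeffding's inequality, with high probability $|\xi^\mu\cdot\xi^{\mu'}|\le N^{2/3}$ for all $\mu\ne\mu'$. On this event, bounding the Gram matrix gives

$$\sum_{\mu\in A}(\xi^\mu\cdot z/N)^2\le(1+KN^{-1/3})|z|^2/N\qquad(z\in\mathbb R^N,\ |A|\le K).\tag{12}$$

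Hence $M^2\le Q\le1+o(1)$, and fewer than $K$ overlaps exceed $b$ in modulus. By (8),

$$|W-V|\le NM^{k-2}Q+o(N).\tag{13}$$

### B.1 Localization of the overlaps

We condition on a few measured spins, in the manner of Brandão and Harrow [20].

**Lemma 3.** *Assume (12). To every state $\psi$ one can associate a random state $\psi_y$, a set $A_y$ with $|A_y|\le K$, and a number $q_y$ with the following properties. A bar denotes the average over $y$, and the errors are uniform in $\psi$.*

1. *The average of $\langle F\rangle_y$ is $\langle F\rangle_\psi$ for $F$ diagonal in the $z$ basis, and $\langle F\rangle_\psi+o(1)$ for $F=m^x,(m^x)^2$.*
2. *$\overline{\langle|Q-q_y|+|Q_{A_y}-q_y|\rangle_y}=o(1)$, and $q_y\le1-\langle m^x\rangle_y^2+o(1)$.*

*Proof.* Draw $\lceil\sqrt N\rceil$ sites independently and uniformly, and measure $\sigma^z$ on them. Let $y$ record the sites and outcomes, and let $\psi_y$ be the resulting state. Property 1 holds because the measurement preserves the averages of diagonal operators and of operators on the other sites.

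For each configuration, the overlaps computed on the sample approximate all $m_\mu$ within $N^{-1/5}$, except with probability $2p\exp(-N^{1/10}/2)$. Therefore $\max_\mu|m_\mu-\langle m_\mu\rangle_y|$ has average expectation $O(N^{-1/5})$.

Let $A_y$ index the $\min(K,p)$ largest values of $|\langle m_\mu\rangle_y|$, and put $q_y=\sum_{\mu\in A_y}\langle m_\mu\rangle_y^2$. Both $Q$ and $Q_{A_y}$ differ from $q_y$ by at most $2K$ times the maximum above. The bound on $q_y$ follows from (12) with $z_i=\langle\sigma_i^z\rangle_y$, and from $\langle\sigma_i^z\rangle_y^2+\langle\sigma_i^x\rangle_y^2\le1$. ∎

Since $1-u^2\le2(1-u)$, the lemma implies the operator inequality

$$Q\le4n/N+o(1).\tag{14}$$

### B.2 Upper bound on the contribution of unretrieved patterns

We use an annealed path integral, as Leschke *et al.* did for the quantum Sherrington–Kirkpatrick model [21].

**Lemma 4.** *For fixed $\beta,\Gamma>0$, with high probability,*

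$$\frac VN+\frac\Gamma8Q\le\frac{2\Gamma n}N+\frac\alpha{2k\Gamma}+\mathcal R+o(1),\qquad\mathcal R=\frac{\alpha k\beta}2e^{-\beta\Gamma}+\frac{\alpha^2k^2\beta^3}4+\frac{e^{-\beta\Gamma}}\beta .$$

*If $\alpha=0$, then also $\|V\|=o(N)$ with high probability.*

*Proof.* Fix a path of configurations $\sigma(t)$, $0\le t\le\beta$. Put $q(t,t')=\sigma(t)\cdot\sigma(t')/N$ and $Y=\int V^\mu(\sigma(t))\,dt$.

By Hoeffding's inequality, the truncation in $V^\mu$ changes the first two moments of $Y$ by less than any power of $1/N$. By (8), $|V^\mu|\le o(1)(1+Nm_\mu^2)$, so $\mathbb Ee^{2\beta|V^\mu|}\le C$. Jensen's inequality in $t$ and Cauchy–Schwarz then give $\mathbb E|Y|^3e^{|Y|}=O(v^{3/2})$. The covariance of $W^\mu$ at two times is $v[q^k+O(1/N)]$. Thus, uniformly in the path,

$$\mathbb Ee^{\pm Y}=1+\frac v2\iint q^k\,dt\,dt'+o(v).\tag{15}$$

If $\alpha=0$, a constant path gives $\Pr(|V(\sigma)|>N/\beta)\le e^{-N+o(N)}$. A union bound over $\sigma$ proves the last claim, since $\beta$ is arbitrary.

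For the first claim, fix $A$ with $|A|\le K$. Condition on patterns in $A$ that satisfy (12). The operator $V_A=\sum_{\mu\notin A}V^\mu$ differs from $V$ by $O(KNb^k)=o(N)$. The Feynman–Kac formula gives

$$Z_A:=\mathrm{Tr}\,e^{\beta(V_A+\Gamma NQ_A/8-2\Gamma n)}=Z_0\,\mathbf E\exp\int_0^\beta\Big(V_A+\frac{\Gamma N}8Q_A\Big)(\sigma(t))\,dt .$$

Here $Z_0=(1+e^{-2\beta\Gamma})^N$, and $\mathbf E$ averages over independent periodic spin paths with correlation

$$c_0(t)=\frac{e^{-2\Gamma t}+e^{-2\Gamma(\beta-t)}}{1+e^{-2\beta\Gamma}} .$$

Put $F=N\iint q^k$. Average over the remaining patterns with (15), and apply Cauchy–Schwarz to $\mathbf E$:

$$\mathbb EZ_A\le e^{o(N)}\Big[\mathrm{Tr}\,e^{\beta(\Gamma NQ_A/4-2\Gamma n)}\Big]^{1/2}\Big[Z_0\,\mathbf Ee^{\alpha F}\Big]^{1/2}.$$

By (14), applied to the patterns in $A$ alone, the trace is at most $e^{o(N)}(1+e^{-\beta\Gamma})^N$.

Changing one spin path changes $F$ by at most $2k\beta^2$. The bounded-differences inequality gives $\ln\mathbf Ee^{\alpha F}\le\alpha\mathbf EF+\alpha^2k^2\beta^4N/2$. For $t\le\beta/2$ we have $c_0^k\le e^{-2k\Gamma t}+ke^{-\beta\Gamma}$, so

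$$\frac{\mathbf EF}N\to\beta\int_0^\beta c_0^k\,dt\le\frac\beta{k\Gamma}+k\beta^2e^{-\beta\Gamma}.$$

Altogether, $(\beta N)^{-1}\ln\mathbb EZ_A\le\alpha/(2k\Gamma)+\mathcal R+o(1)$. Markov's inequality with a factor $e^{\sqrt N}$ makes this bound hold for $Z_A$ itself, simultaneously for all $e^{O(\ln^3N)}$ sets $A$. The largest eigenvalue of $V_A+\Gamma NQ_A/8-2\Gamma n$ is at most $\beta^{-1}\ln Z_A$. Apply this in $\psi_y$ with $A=A_y$, and average using Lemma 3. ∎

### B.3 Trial states

Define

$$\mathcal G(x)=\max\Big\{[4x(1-x)]^{k/2},\ 2\sqrt{\alpha x/k}\,(1-2kx)\Big\}.$$

**Lemma 5.** *For fixed $x\in[0,1/2]$ and $u=1-2x$, there is a state in which, in probability, $\langle(m^x-u)^2\rangle\to0$ and $\langle W\rangle/N\ge\mathcal G(x)-o(1)$.*

*Proof.* Take the product state with $\langle\sigma_i^x\rangle=u$ and $\langle\sigma_i^z\rangle=\xi_i^1\sqrt{1-u^2}$. It has $\langle W\rangle=(1-u^2)^{k/2}W(\xi^1)$, and $W(\xi^1)$ has mean $w_*$ and variance $O(N)$. This gives the first entry of $\mathcal G$.

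For the second entry we may assume $\alpha>0$ and $0<x<1/(2k)$. We use a depth-one QAOA state, whose Gaussian analogue was computed in Ref. [22]:

$$e^{-i\vartheta n}\phi,\qquad\phi=e^{i\gamma W}|\emptyset\rangle,\qquad\vartheta=\frac\pi{2k},\qquad e^{-2k\alpha\gamma^2}=u,\quad\gamma>0 .$$

Flipping a fixed finite set $S$ of spins changes $W$ by a sum of $p$ independent centered terms, with total variance tending to $4k\alpha|S|$. Each term is a polynomial of degree $k$ in random signs, so its fourth moment is at most $9^k$ times its squared variance [23]. The central limit theorem gives

$$\mathbb E\langle\phi,\sigma_S^x\phi\rangle\to u^{|S|}.\tag{16}$$

This proves the claim about $m^x$. It remains true if one or two patterns are omitted from $\phi$.

Write $\tilde X=e^{i\vartheta n}Xe^{-i\vartheta n}$. We compute the first two moments of $\tilde W$ in $\phi$. For $j=1,2$, write $\phi=e^{i\gamma(W^1+\dots+W^j)}\phi_0$, where $\phi_0$ is independent of these $j$ patterns. Expand the exponential in $\mathbb E\langle\phi,\tilde W^1\cdots\tilde W^j\phi\rangle$.

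A product of $r$ operators $W^\mu,\tilde W^\mu$ with $\mu\le j$, applied to $\phi_0$, has $\|\cdot\|_*$-norm $O(v^{r/2})$. Indeed, its squared norm is a sum of expectations of unitaries with nonnegative coefficients. Replacing each unitary by $1$ gives a classical moment of order $2r$. We may thus truncate the exponential at order ten, with error $O(N^2v^5)=o(v^2)$.

Any term that is linear in the operators of one pattern has mean zero. The leading term is therefore

$$i\gamma[\tilde W^1,W^1]\quad(j=1),\qquad(i\gamma)^2\big[[\tilde W^1\tilde W^2,W^1],W^2\big]\quad(j=2),$$

and the rest is $o(v^j)$. Averaging over a pattern pairs its two sets $I$. For $j=2$, the sets belonging to the two patterns are disjoint in all but a fraction $O(1/N)$ of the terms. Moreover,

$$i[\tilde\sigma_I^z,\sigma_I^z]=2\sin\Big(\vartheta\sum_{i\in I}\sigma_i^x\Big).$$

By (16), the expectation equals $v^j[(2\gamma t_x)^j+o(1)]$. Here $t_x$ is the mean of $\cos(\pi X/k)$ for $X$ binomial with parameters $(k,x)$, so $t_x\ge1-2kx$. The same expansion gives $\mathbb E\langle(\tilde W^1)^2\rangle=O(v)$.

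Summing over patterns yields $\mathbb E\langle(\tilde W/N-2\gamma\alpha t_x)^2\rangle\to0$. Since $\gamma^2\ge x/(k\alpha)$, the lemma follows. ∎

### B.4 Decay into a barrier

The following is a discrete version of Agmon's estimate.

**Lemma 6.** *Let a real symmetric matrix in the $z$ basis connect configurations that differ in at most two spins, with off-diagonal absolute row sums at most $2N$. Let $\psi$ be a unit eigenvector with eigenvalue $E$, and let $J$ be an interval. Suppose that every unit vector supported on $M\in J$ has energy at least $E+cN$. Then, for large $N$, the part of $\psi$ on $\mathrm{dist}(M,\mathbb R\setminus J)\ge d$ has norm at most $e^{-c'N}$, where $c'>0$ depends only on $c$ and $d>0$.*

*Proof.* Take $f=\exp[\theta N\,\mathrm{dist}(M,\mathbb R\setminus J)]-1$ with $\theta$ small. Between connected configurations, $f$ changes by at most $C\theta(f+1)$. Equation (9) gives $c\|f\psi\|^2\le C\theta^2(\|f\psi\|^2+1)$. For small $\theta$ this forces $\|f\psi\|\le1$. ∎

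## Appendix C. Ground states and phase diagrams

### C.1 Proof of Theorem 3

The product state of Lemma 5 gives $E_0/N\le\min e+o(1)$. For the converse, apply Lemma 3 to a ground state and put $u_y=\langle m^x\rangle_y$. Equation (13), $\|V\|=o(N)$ and $M^2\le Q$ give

$$\frac{E_0}N\ge\overline{s(1-\lambda)u_y^2-(1-s)u_y-s\lambda\langle M^{k-2}Q\rangle_y}-o(1)\ge\overline{e(u_y)}-o(1).$$

All minimizers of $e$ on $[-1,1]$ are nonnegative, so the energy formula follows.

If the minimizer is unique, the two bounds force $u_y\to u_*$ in probability. Then $M^2\le Q\le1-u_*^2+o(1)$ with probability $1-o(1)$. For $s>0$ the bounds also force $\langle M^{k-2}Q\rangle\to(1-u_*^2)^{k/2}$, which gives the limit of $M$. For $s=0$ we have $u_*=1$, and the upper bound on $M$ suffices.

Finally,

$$e''(u)=s\Big[2(1-\lambda)-\lambda k(1-u^2)^j\big((k-1)u^2-1\big)\Big],\qquad j=\frac k2-2 .$$

For $k\ge4$ we have $(1-u^2)^j((k-1)u^2-1)\le2e^{-ju^2}(1+ju^2)\le2$. Thus $e$ is strictly convex when $s>0$ and $\lambda<1/(k+1)$. At $s=0$ the unique minimizer is $1$, and at $s=1$ it is $0$. Uniqueness along the path implies continuity.

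For $k=3$ and $s>0$, $e''$ is negative on an interval $(1-c,1)$, uniformly for $\lambda$ bounded away from zero. No minimizer lies in this interval, so the minimizer must jump on its way from $1$ to $0$. ∎

### C.2 Ground states in Theorem 1

The quantity $W(\xi^\mu)-w_*$ has variance at most $pv$. Given $\xi^\mu$, it is a polynomial of degree $k$ in independent signs. Such a polynomial exceeds $t$ times its root mean square with probability at most $Ce^{-ct^{2/k}}$ [23]. With high probability, all memories therefore have energy

$$-w_*+O(\sqrt{pv}\,\ln^{k/2}N)=-w_*+o(1).$$

By Theorem 3, a ground-state configuration $\sigma$ has $|m_\mu|=1-o(1)$ for some $\mu$. There are only $e^{o(N)}$ such pairs $(\mu,\sigma)$. For each of them, condition on $\xi^\mu$. For $\mu'\ne\mu$, the inequality $e^y\le1+ye^y$ and Cauchy–Schwarz give

$$\mathbb E\exp(N|m_{\mu'}|^{k-1}/8)\le1+CN^{1-(k-1)/2}.$$

Since $p=o(N^{(k-1)/2})$, Markov's inequality and a union bound show that, for all these pairs,

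$$\sum_{\mu'\ne\mu}(|m_{\mu'}|+N^{-1/2})^{k-1}=o(1).$$

By (8), the other patterns contribute $o(N)$ to $W$, so $m_\mu>0$ if $k$ is odd. By the analogue of (8) in degree $k-1$, their contribution changes by $o(1)$ under one flip. A flip toward the nearby memory increases $W^\mu$ by $2k-o(1)$. Hence $\sigma$ must equal that memory. ∎

### C.3 Proof of Theorem 4

In Lemma 4 take $\Gamma=m_0^{k-2}\Gamma'$, with $\Gamma'\in[1/2,128]$, and $\beta\Gamma=(\Gamma^2/\alpha)^{1/4}$. Since $\alpha/\Gamma^2\le4km_0^2$, we have $\mathcal R\le\eta\alpha/(2k\Gamma)$, where $\eta\to0$ as $\alpha\to0$. By a finite grid and continuity, Lemma 4 holds uniformly in $\Gamma'$, and Lemma 5 holds uniformly in $x$.

Let $\psi$ be a unit vector supported on $m_0/64\le M\le m_0/32$. We show that its energy exceeds $E_0$ by an extensive amount. Put $x=\langle n\rangle/N$ and $4x=m_0^2\rho^2$. We may assume $x\le1/2$: otherwise $\prod_i\sigma_i^z$ replaces $x$ by $1-x$, preserves the support and does not raise the energy. Equation (14) gives $\rho\ge1/128$.

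On the support, $M^{k-2}\le m_0^{k-2}/32$ and $Q\ge2^{-12}m_0^2$. Equation (13) and Lemma 4 yield

$$\frac{\langle W\rangle}{Nm_0^k}\le\frac{\Gamma'\rho^2}2+\frac{1+\eta}{2\Gamma'}-2^{-17}+o(1).\tag{17}$$

If $\rho\le2$, choose $\Gamma'=1/\rho$. The right side of (17) is at most $\rho+\eta-2^{-17}+o(1)$, whereas $\mathcal G(x)/m_0^k\ge\rho-4km_0^2$.

If $\rho>2$, choose $\Gamma'=1/2$. The right side is at most $\rho^2/4+1+\eta$, whereas $\mathcal G(x)/m_0^k\ge(\rho^2/2)^{k/2}\ge\rho^2/\sqrt2$.

For small $\alpha$, both cases give $\langle W\rangle/N\le\mathcal G(x)-2^{-18}m_0^k$. Compare $\psi$ with the trial state at the same $x$. Since $\langle(m^x)^2\rangle\ge\langle m^x\rangle^2$,

$$(\langle H\rangle-E_0)/N\ge2^{-18}s\lambda m_0^k-o(1).$$

For small $s$ we need a second comparison. Applied to a classical configuration, Lemma 4 with $\Gamma'=1/2$ gives $V\le N/4$ when $\alpha$ is small. Hence $W\le2N$ by (13). Comparison with $|\emptyset\rangle$ then gives $(\langle H\rangle-E_0)/N\ge2(1-s)x-3s$, where $x$ is bounded away from zero.

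Together the two bounds give $\langle H\rangle\ge E_0+cN$ for all $s$ and all $\lambda\ge\lambda_1$. Lemma 6 proves statement 1.

At $s=0$, (14) gives $\langle M^2\rangle=o(1)$. At $s=\lambda=1$, configurations with $M\le m_0/32$ have $W<N/2$ by (13), while $W(\xi^1)=N+o(N)$. This proves statement 2.

For statement 3, let $f=\mathbf 1(M>m_0/50)$. Consider the points of the path where some ground state has $\langle f\rangle\le1/2$, and those where some ground state has $\langle f\rangle\ge1/2$. These two sets are closed and nonempty and cover the path, so they intersect. At a common point, some ground state $\psi$ has $\langle f\rangle=1/2$, because the unit sphere of the complex ground space is connected. Apply (9) to $f\psi$ and $(1-f)\psi$. Only configurations with $|M-m_0/50|\le4/N$ contribute, and their weight is exponentially small by statement 1. ∎

## Appendix D. Time evolution with a transverse field alone

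We prove Theorem 2. Fix $0<\eta<1/2$, and put $\theta=\eta/4$ and $W_\theta=W\,\mathbf 1(M\le\theta)$. By (13), (14) and $\|V\|=o(N)$, with high probability $\pm W_\theta\le\eta n+\epsilon_NN$, where $\epsilon_N\to0$. For $s\le1-\eta$, define

$$H_\theta(s)=2(1-s)n-sW_\theta+\epsilon_NN\ \ge\ \eta n .$$

Up to a scalar, the true Hamiltonian differs from $H_\theta$ by $-sW\,\mathbf 1(M>\theta)$, whose norm is at most $2N$.

*The difference is negligible at low energy.* By (14), vectors supported on $M\ge\theta/2$ have $\langle H_\theta\rangle\ge(\eta\theta^2/16-o(1))N$. By Lemma 6, every eigenvector with eigenvalue at most $\eta\theta^2N/32$ has norm at most $e^{-c_1N}$ on $M>\theta$.

Choose $e_0\in(0,\eta\theta^2/32)$ so small that $\eta n$ has at most $e^{c_1N}$ eigenvalues up to $e_0N$, counted with multiplicity. The same then holds for $H_\theta$. The Hilbert–Schmidt bound gives

$$\|\mathbf 1(M>\theta)\,\mathbf 1(H_\theta\le e_0N)\|\le e^{-c_1N/2}.$$

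Let $\Phi$ be smooth and nondecreasing on $[0,\infty)$, with $\Phi(y)=y$ for $y\le e_0/2$ and $\Phi$ constant for $y\ge e_0$. For $F=\Phi(H_\theta/N)$, it follows that $\|[H,F]\|\le CNe^{-c_1N/2}$.

*The state stays at low energy.* With $P=\mathbf 1(H_\theta\le e_0N/2)$,

$$n\le2PnP+2(1-P)n(1-P)\le\frac2\eta H_\theta P+2N(1-P)\le CNF .\tag{18}$$

Since $\partial_sH_\theta=-2n-W_\theta$, we get $\pm\partial_sH_\theta/N\le C(F+\epsilon_N)$. The right side commutes with $H_\theta$. So, for all real $t_1,t_2$ and every unit vector,

$$\big|\langle e^{it_1H_\theta}(\partial_sH_\theta/N)e^{it_2H_\theta}\rangle\big|\le C(\langle F\rangle+\epsilon_N).$$

Extend $\Phi-\Phi(e_0)$ to a smooth compactly supported function on $\mathbb R$, and differentiate its Fourier representation by Duhamel's formula. The last bound gives $|\langle\partial_sF\rangle|\le C(\langle F\rangle+\epsilon_N)$. Along the true evolution, therefore,

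$$\frac d{dt}\langle F\rangle\le C\dot s\,(\langle F\rangle+\epsilon_N)+CNe^{-c_1N/2}.$$

Initially $\langle F\rangle=\epsilon_N$. If $\tau\le e^{c_1N/4}$, Gronwall's inequality gives $\langle F\rangle=o(1)$ until $s=1-\eta$, uniformly over monotone schedules. At that moment $\langle n\rangle=o(N)$ by (18), and $\langle|W|\rangle=o(N)$ by (13) and (14). Both operators have norm $O(N)$, so $\|n\psi\|$ and $\|W\psi\|$ are $o(N)$.

*The remaining field is too weak to lower the energy.* For the rest of the schedule, let $\Gamma=(1-s)/s$ and $h=2\Gamma n-W$. This operator commutes with the instantaneous Hamiltonian, so $\frac d{dt}\|h\psi\|\le2N|\dot\Gamma|$. The field $\Gamma$ decreases from $\eta/(1-\eta)$ to $0$. Hence

$$\|W\psi(\tau)\|\le\frac{2\eta N}{1-\eta}+o(N)\le5\eta N .$$

At a memory, all other overlaps are at most $N^{-1/3}$ in modulus, so $W=w_*+V=N-o(N)$. By Markov's inequality, the memories have total probability at most $26\eta^2$. Since $\eta$ is arbitrary, Theorem 2 follows. ∎

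## References

1. T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).
2. T. Jörg, F. Krzakala, J. Kurchan, A. C. Maggs and J. Pujos, EPL **89**, 40004 (2010).
3. V. Bapst and G. Semerjian, J. Stat. Mech. P06007 (2012).
4. Y. Seki and H. Nishimori, Phys. Rev. E **85**, 051112 (2012).
5. B. Seoane and H. Nishimori, J. Phys. A **45**, 435301 (2012).
6. H. Nishimori and K. Takada, Front. ICT **4**, 2 (2017).
7. G. A. Durkin, Phys. Rev. A **99**, 032315 (2019).
8. T. Albash, Phys. Rev. A **99**, 042334 (2019).
9. Y. W. Koh and H. Nishimori, arXiv:1912.11952.
10. E. Gardner, J. Phys. A **20**, 3453 (1987).
11. Y. Seki and H. Nishimori, J. Phys. A **48**, 335301 (2015), arXiv:1410.0450.
12. M. Shcherbina, B. Tirozzi and C. Tassi, Physics **2**, 184 (2020).
13. K. Okajima and Y. Kabashima, arXiv:2411.02012.
14. R. G. Unanyan, M. Fleischhauer, N. V. Vitanov and K. Bergmann, Phys. Rev. A **66**, 042101 (2002).
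15. S. C. Carrasco *et al.*, arXiv:2306.03190.
16. A. S. Wein, A. El Alaoui and C. Moore, arXiv:1904.03858.
17. M. B. Hastings, Quantum **4**, 237 (2020).
18. G. Yang, W. Li and L.-X. Cen, arXiv:1608.00735.
19. N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).
20. F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).
21. H. Leschke, S. Rothlauf, R. Ruder and W. Spitzer, arXiv:1912.06633.
22. J. Claes and W. van Dam, Quantum **5**, 542 (2021).
23. R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chap. 9.
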